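\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Osc}{\operatorname{Osc}_1}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the exponential coupling theorem\\ for sequential Monte Carlo with adaptive resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
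Sequential Monte Carlo (SMC) algorithms often resample only when a criterion, such as the effective sample size, crosses a threshold. Del Moral, Doucet and Jasra showed that such an algorithm agrees with one that resamples at deterministic times, outside an event whose probability decays exponentially in the number $N$ of particles. We give a short proof of this theorem and of the underlying concentration estimate, including its time-uniform version. When the particles are drawn one at a time, the error becomes a martingale with bounded increments plus a remainder that is $O(1/N)$ on every sample path. Hoeffding's lemma then gives both results, with improved constants.
\end{abstract}

\section{Introduction}

Sequential Monte Carlo (SMC) algorithms track a sequence of probability distributions with a population of $N$ weighted particles; see \cite{CMR,DM}. The weights become uneven as time passes, and resampling restores them at the price of extra noise. Following Liu and Chen \cite{LC}, one usually resamples only when some measure of unevenness reaches a threshold. The resampling times then depend on the particles.

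Del Moral, Doucet and Jasra \cite{DDJ} reduced the study of these adaptive algorithms to that of a reference algorithm with deterministic resampling times. They have two main results. Their Theorem 2.2 is a concentration estimate for the reference algorithm, uniform in time under a mixing condition. Their Theorem 2.3 states that the two algorithms differ with exponentially small probability.

Most of the work goes into the concentration estimate. In \cite{DDJ} the error is split into one term per generation of particles, and each term is expanded to second order. The remainder is a product of two sampling errors. It is controlled through moments of all orders, using symmetrization and Khinchine's inequality, and its tail is then combined with that of the first-order part. A further passage from moments to tails handles general criteria.

The purpose of this paper is to remove these steps. We split the error into one term per \emph{particle}. Drawing one particle moves a mass $1/N$, so its remainder is $O(1/N^2)$ whatever the outcome of the draw. The remainders can simply be added up, and what is left is a martingale with bounded increments. The only result we use without proof, apart from the inequalities of Markov and Jensen, is Hoeffding's lemma. The same computation gives the fixed-time and the time-uniform estimates, with an exponent at least $28$ times that of \cite[Theorem 4.6]{DDJ}. The coupling with a reference algorithm and the randomization of the thresholds are taken from \cite{DDJ}. The closest precedent for the rest is the continuous-time analysis of Journel and Rousset \cite{JR}; Section~\ref{sec:related} gives a comparison.

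Section~\ref{sec:main} defines the algorithms and states the results. Section~\ref{sec:models} sets up the Feynman--Kac notation. The concentration estimate is proved in Section~\ref{sec:conc} and the coupling theorem in Section~\ref{sec:adaptive}.

\section{The algorithms and the main results}\label{sec:main}

\subsection{Notation}

We write $\mu(f)=\int f\,d\mu$, $\osc(f)=\sup f-\inf f$ and $x_{p:s}=(x_p,\dots,x_s)$. The set of measurable functions on $E$ with $\osc(f)\le1$ is $\Osc(E)$. A \emph{test family} on $E$ consists of a probability measure $\pi(du)$ and functions $f_u\in\Osc(E)$ such that $(u,x)\mapsto f_u(x)$ is measurable. For probability measures $\mu,\nu$ on $E$, put
\[
d_\pi(\mu,\nu)=\int\bigl|[\mu-\nu](f_u)\bigr|\,\pi(du)\ \le\ 1 .
\]
When $\pi$ is a point mass, this is the error $|[\mu-\nu](f)|$ on a single function.

\subsection{Sequential Monte Carlo with a given schedule}\label{sec:alg}

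Let $(X_k)_{k\ge0}$ be a Markov chain on measurable spaces $E_k$, with initial law $\eta_0$ and transitions $M_k$, and let $E'_s=E_0\times\dots\times E_s$. As in \cite{DDJ}, the potentials $G_k:E_k\to(0,1]$ satisfy
\begin{equation}\tag{G}
q'_k:=\sup_{x,y}G_k(x)/G_k(y)<\infty\qquad(k\ge1).
\end{equation}
Put $\rho_s=q'_1\cdots q'_s$ and $W_{p,s}(x)=\prod_{p<k\le s}G_k(x_k)$. For $p\le s$, define a probability measure on $E'_s$ by
\[
\eta^*_{p,s}(f)=\E\bigl[f(X_{0:s})W_{0,p}(X)\bigr]\big/\E\bigl[W_{0,p}(X)\bigr].
\]

The algorithm starts from $N$ independent draws from $\eta_0$. At each time $s\ge1$ it extends the $N$ paths independently with $M_s$. Let $\mu^N_s$ be the unweighted empirical measure of the extended paths. The algorithm then decides whether to resample.

Suppose it does, and let $p$ be the previous resampling time ($p=0$ if there is none). The paths are replaced by $N$ conditionally independent paths whose laws average to $W_{p,s}\,d\mu^N_s/\mu^N_s(W_{p,s})$. This covers both schemes used in \cite{DDJ}: multinomial resampling, and the scheme that keeps a path $x$ with probability $W_{p,s}(x)$ and otherwise redraws it from the weighted measure.

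If the resampling times form a deterministic schedule $0=t_0<t_1<\cdots$, we write
\[
\eta^N_n=\mu^N_{t_n},\qquad \eta_n=\eta^*_{t_{n-1},t_n},\qquad\text{with }t_{-1}=0 .
\]

\subsection{Resampling criteria}

For all $n\ge0$ and $p<s$, let $\cH^{(n)}_{p,s}$ be a real function of probability measures on $E'_s$, whose value at an empirical measure is measurable in the particles. We assume that
\begin{equation}\tag{L}
\bigl|\cH^{(n)}_{p,s}(\mu)-\cH^{(n)}_{p,s}(\nu)\bigr|\le L\,d_\pi(\mu,\nu)
\end{equation}
for a constant $0<L<\infty$ and a test family $\pi$, both of which may depend on $(n,p,s)$. Up to normalizing the functions and the measure, this is the condition in \cite[Definition 3.1]{DDJ}.

It holds for the two standard criteria. Write $W=W_{p,s}$. The \emph{entropy} criterion is $-\mu(\log W)$, and $\log W$ is bounded by (G). The \emph{squared coefficient of variation} is $\mu(W^2)/\mu(W)^2-1$. After rescaling $W$ to take values in $[1,\rho_s]$, its values at $\mu$ and $\nu$ differ by at most $|[\mu-\nu](W^2)|+2\rho_s^2|[\mu-\nu](W)|$.

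\subsection{Statement of the results}

\subsubsection{The reference algorithm and the coupling}

Fix thresholds $(a_n)_{n\ge0}$. The \emph{adaptive algorithm} has $t^N_0=0$. Its resampling time $t^N_{n+1}$ is the first $s>t^N_n$ at which $\cH^{(n)}_{t^N_n,s}$, evaluated at its current empirical measure, is at least $a_n$. The \emph{reference algorithm} uses the deterministic schedule
\[
t_0=0,\qquad t_{n+1}=\inf\bigl\{s>t_n:\ \cH^{(n)}_{t_n,s}(\eta^*_{t_n,s})\ge a_n\bigr\},\qquad\inf\emptyset=\infty .
\]
For $s\ge1$, let $n=n(s)$ be the index with $t_n<s\le t_{n+1}$. Put $C_s=\cH^{(n)}_{t_n,s}(\eta^*_{t_n,s})$, and let $L_s$ and $\pi_s$ be the corresponding data in (L). Thus the reference algorithm resamples at time $s$ exactly when $C_s\ge a_{n(s)}$.

The two algorithms share their random draws until the first time $\tau$ at which one resamples and the other does not. Afterwards they run independently. Let $(\cX_n,\widehat\cX_n)$ be the reference population just before and just after its $n$th resampling, and define $(\cY_n,\widehat\cY_n)$ likewise for the adaptive one. For $n=0$ all four are the initial sample. On $\{\tau>t_m\}$ we have $t^N_n=t_n$ and $(\cY_n,\widehat\cY_n)=(\cX_n,\widehat\cX_n)$ for all $n\le m$.

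\subsubsection{Concentration and coupling}

The time-uniform estimate concerns the chain of excursions $X_0,\ X_{t_0+1:t_1},\ X_{t_1+1:t_2},\dots$. Let $\cM_{p,p+\ell}$ be its $\ell$-step transition from step $p$, and give it the potentials $\cG_0=1$ and $\cG_n=W_{t_{n-1},t_n}$. The mixing condition is that, for some integer $\ell\ge1$, some $\delta\in(0,1]$ and some $q<\infty$,
\begin{equation}\tag{U}
\cM_{p,p+\ell}(x,\cdot)\ge\delta\,\cM_{p,p+\ell}(y,\cdot)
\quad\text{and}\quad \cG_p(x)\le q\,\cG_p(y)\qquad\text{for all }p,x,y.
\end{equation}
The conditions of \cite[Section 4.2.1]{DDJ} imply (U). They consist of the first inequality, together with bounds $\overline r$ and $\underline r$ on the ratio of two values of $\prod_{p\le k<p+\ell}\cG_k$ and of $\prod_{p<k<p+\ell}\cG_k$. Since $\cG_p$ is the quotient of these products, one can take $q=\overline r\,\underline r$.

\begin{theo}\label{th:conc}
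Consider any deterministic schedule. For all $n\ge0$, $N\ge1$, $\eps\ge0$ and every test family $\pi$ on $E'_{t_n}$,
\[
\P\bigl(d_\pi(\eta^N_n,\eta_n)\ge\eps\bigr)\le6\exp\Bigl(-\frac{7N\eps^2}{8c}\Bigr),\qquad c=(n+1)\rho_{t_n}^2 .
\]
If \textup{(U)} holds and the functions $f_u$ depend only on $x_{t_{n-1}:t_n}$, the same bound holds with $c=(\ell+1)q^{3\ell+2}/\delta^4$, which does not depend on $n$.
\end{theo}

\begin{theo}\label{th:coupling}
\textup{(i)} For $T\ge1$, let $\eps_T=\min_{1\le s\le T}|C_s-a_{n(s)}|/L_s$. Then, for all $N\ge1$,
\begin{equation}\label{eq:tau}
\P(\tau\le T)\le6T\exp\Bigl(-\frac{7N\eps_T^2}{8(T+1)\rho_T^2}\Bigr).
\end{equation}
\textup{(ii)} Let the thresholds be a realization of random variables $A=(A_n)_{n\ge0}$, drawn independently of the simulation, each with an atomless law. Almost surely, $\eps_T>0$ for all $T$, and for every $m$ with $t_m<\infty$ there is $\eps(m,A)>0$ such that, for all $N\ge1$,
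\[
\P\bigl(\exists\,n\le m:\ (\cY_n,\widehat\cY_n)\ne(\cX_n,\widehat\cX_n)\,\big|\,A\bigr)\le3\,e^{-N\eps(m,A)^2}.
\]
\end{theo}

These statements contain Theorems 2.2 and 2.3 of \cite{DDJ}. The condition $t_m<\infty$ is implicit there, since otherwise $\cX_m$ is undefined. Part (i) also covers schedules that terminate.

\section{Description of the models}\label{sec:models}

\subsection{Feynman--Kac flows and their particle approximations}\label{sec:fk}

Consider measurable spaces $S_n$, a law $\eta_0$ on $S_0$, Markov kernels $\cM_n$ from $S_{n-1}$ to $S_n$, and potentials $\cG_n$ on $S_n$, each bounded above and away from zero. Put
\[
\cQ_n(x,dy)=\cG_{n-1}(x)\cM_n(x,dy),\qquad
\Phi_n(\mu)=\frac{\mu\cQ_n}{\mu\cQ_n(1)},\qquad \eta_n=\Phi_n(\eta_{n-1}).
\]
Let $\cQ_{p,n}=\cQ_{p+1}\cdots\cQ_n$, with $\cQ_{n,n}$ the identity, and let $\cP_{p,n}f=\cQ_{p,n}f/\cQ_{p,n}1$. The constants that enter our estimates are
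\[
q_{p,n}=\frac{\sup\cQ_{p,n}1}{\inf\cQ_{p,n}1},\qquad
\beta_{p,n}=\sup_{f\in\Osc(S_n)}\osc(\cP_{p,n}f)\le1,\qquad
\sigma_n=\sum_{p=0}^nq_{p,n}^2\beta_{p,n}.
\]
We may assume that $S_n$ carries a nonconstant measurable function, so that $\sigma_n\ge\beta_{n,n}=1$.

A \emph{particle approximation} is a sequence $(\xi^1_p,\dots,\xi^N_p)\in S_p^N$, adapted to a filtration $(\cF_p)$, with empirical measures $\eta^N_p$ and the following property. Given $\cF_{p-1}$, the $\xi^i_p$ are independent, and their laws $K^i_p$ satisfy
\begin{equation}\label{eq:mean}
\frac1N\sum_{i=1}^NK^i_p=\Phi_p(\eta^N_{p-1}).
\end{equation}
For $p=0$, the $\sigma$-field $\cF_{-1}$ is trivial and the right side is read as $\eta_0$.

\subsection{A mixing estimate}

The next lemma is standard \cite[Chapter 4]{DM} and is needed only for uniformity in time. We include its proof. Here $\cM_{p,p+\ell}=\cM_{p+1}\cdots\cM_{p+\ell}$.

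\begin{lem}\label{lem:mix}
If the model satisfies \textup{(U)}, then $\sigma_n\le\ell q^{3\ell-1}/\delta^4$ for all $n$.
\end{lem}

\begin{proof}
Rescale the potentials so that $1\le\cG_k\le q$; this does not change $\sigma_n$. If $n-p<\ell$, then $q_{p,n}\le q^\ell$. Otherwise put $M=\cM_{p,p+\ell}$, $Q=\cQ_{p,p+\ell}$ and $w=\cQ_{p+\ell,n}1$. For $\varphi\ge0$,
\[
\cG_p\,M\varphi\le Q\varphi\le q^{\ell-1}\cG_p\,M\varphi .
\]
Taking $\varphi=w$ and using (U) gives $q_{p,n}\le q^\ell/\delta$.

The Markov kernel $R\varphi=Q(w\varphi)/Qw$ satisfies $\cP_{p,n}=R\,\cP_{p+\ell,n}$. For $\varphi\ge0$ and all $x,y$,
\[
R\varphi(x)\ge q^{1-\ell}\frac{M(w\varphi)(x)}{Mw(x)}\ge\theta\,\frac{M(w\varphi)(y)}{Mw(y)},\qquad\theta=\delta^2q^{1-\ell}.
\]
Fixing $y$, we see that the laws $R(x,\cdot)$ share a component of mass $\theta$. Hence $\beta_{p,n}\le(1-\theta)\beta_{p+\ell,n}$, and so $\sum_p\beta_{p,n}\le\ell/\theta$. Multiplying by $(q^\ell/\delta)^2$ gives the claim.
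\end{proof}

\section{Concentration analysis of the reference algorithm}\label{sec:conc}

\subsection{The effect of one particle}

\begin{lem}\label{lem:one}
Let $1\le w\le q$ and $\osc(g)\le\beta$, and put $F(\mu)=\mu(wg)/\mu(w)$. Suppose that $\mu$, $K$ and $\nu=\mu+\omega(\delta_x-K)$ are probability measures, where $\omega\ge0$. Then the function $h=w\,(g-F(\mu))/\mu(w)$ has $\osc(h)\le q\beta$, and
\[
F(\nu)-F(\mu)=\omega\,[h(x)-K(h)]+r,\qquad|r|\le\omega^2q(q-1)\beta .
\]
\end{lem}

\begin{proof}
Since $F(\mu)$ is an average of $g$, the values of $g-F(\mu)$ lie in an interval $J$ of length $\beta$ containing $0$. As $0<w/\mu(w)\le q$, the values of $h$ lie in $qJ$. Next, $\mu(h)=0$, so $\nu(h)=\omega[h(x)-K(h)]$. Finally,
\[
F(\nu)-F(\mu)=\nu(h)\,\frac{\mu(w)}{\nu(w)}=\nu(h)+\nu(h)\,\frac{\mu(w)-\nu(w)}{\nu(w)},
\]
where $|\nu(h)|\le\omega q\beta$, $|\mu(w)-\nu(w)|\le\omega(q-1)$ and $\nu(w)\ge1$.
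\end{proof}

\subsection{A concentration theorem}

We use Hoeffding's lemma \cite{H}: if $D$ is centered and takes values in an interval of length $c$, then $\E e^{\lambda D}\le e^{\lambda^2c^2/8}$ for all real $\lambda$.

\begin{theo}\label{th:fk}
For every particle approximation, every test family $\pi$ on $S_n$ and all $\eps\ge0$,
\[
\P\bigl(d_\pi(\eta^N_n,\eta_n)\ge\eps\bigr)\le6\exp\Bigl(-\frac{7N\eps^2}{8\sigma_n}\Bigr).
\]
\end{theo}

\begin{proof}
Fix $f\in\Osc(S_n)$. For $0\le p\le n$ and $0\le i\le N$, put
\begin{equation}\label{eq:hybrid}
F_p(\mu)=\frac{\mu\cQ_{p,n}f}{\mu\cQ_{p,n}1},\qquad
\mu_{p,i}=\frac1N\Bigl(\sum_{j\le i}\delta_{\xi^j_p}+\sum_{j>i}K^j_p\Bigr).
\end{equation}
In $\mu_{p,i}$, the first $i$ particles have been drawn and the others are still represented by their laws. We have $\mu_{p,N}=\eta^N_p$, and $\mu_{p,0}=\Phi_p(\eta^N_{p-1})$ by \eqref{eq:mean}. Since $F_p\circ\Phi_p=F_{p-1}$, it follows that $F_p(\mu_{p,0})=F_{p-1}(\mu_{p-1,N})$ for $p\ge1$. Also $F_0(\mu_{0,0})=\eta_n(f)$ and $F_n(\mu_{n,N})=\eta^N_n(f)$. Therefore
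\[
[\eta^N_n-\eta_n](f)=\sum_{p=0}^n\sum_{i=1}^N\bigl[F_p(\mu_{p,i})-F_p(\mu_{p,i-1})\bigr].
\]

Now $\mu_{p,i}=\mu_{p,i-1}+(\delta_{\xi^i_p}-K^i_p)/N$. Apply Lemma~\ref{lem:one} to each term, with $\omega=1/N$, $w=\cQ_{p,n}1/\inf\cQ_{p,n}1$ and $g=\cP_{p,n}f$. This gives
\begin{equation}\label{eq:dec}
[\eta^N_n-\eta_n](f)=\sum_{p,i}D_{p,i}+R,\qquad
|R|\le\frac1N\sum_{p=0}^nq_{p,n}(q_{p,n}-1)\beta_{p,n}\le\frac{\sigma_n}N,
\end{equation}
where $D_{p,i}=[h_{p,i}(\xi^i_p)-K^i_p(h_{p,i})]/N$ and the function $h_{p,i}$ is determined by $\mu_{p,i-1}$.

Given $\cF_{p-1}$ and $\xi^1_p,\dots,\xi^{i-1}_p$, the function $h_{p,i}$ is known and $\xi^i_p$ has law $K^i_p$. So $D_{p,i}$ is conditionally centered and lies in an interval of length $q_{p,n}\beta_{p,n}/N$. The squares of these lengths add up to at most $\sigma_n/N$. Applying Hoeffding's lemma to each draw, from the last to the first, we get
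\begin{equation}\label{eq:laplace}
\E\exp\bigl(\pm\lambda[\eta^N_n-\eta_n](f)\bigr)\le\exp\Bigl(\frac{\sigma_n}N\Bigl(\lambda+\frac{\lambda^2}8\Bigr)\Bigr)\qquad(\lambda\ge0).
\end{equation}

By Jensen's inequality for $\pi$ and the bound $e^{|z|}\le e^z+e^{-z}$, the expectation of $\exp(\lambda d_\pi(\eta^N_n,\eta_n))$ is at most twice the right side of \eqref{eq:laplace}. Markov's inequality with $\lambda=N\eps/\sigma_n$ yields
\[
\P\bigl(d_\pi(\eta^N_n,\eta_n)\ge\eps\bigr)\le2e^{\eps}\exp\Bigl(-\frac{7N\eps^2}{8\sigma_n}\Bigr).
\]
For $\eps\le1$ we have $2e^\eps<6$, and for $\eps>1$ the event is empty.
\end{proof}

\begin{rem}
For a single function and $\eps\le1/2$, Theorem 4.6 of \cite{DDJ} gives the bound
\[
6\exp\Bigl(-N\eps^2\Big/32\sum_{p=0}^nq_{p,n}^3\beta_{p,n}\Bigr).
\]
As $q_{p,n}\ge1$, the exponent in Theorem~\ref{th:fk} is at least $28$ times as large. Every consequence drawn there from a bound on this series therefore carries over. Taking expectations in \eqref{eq:dec} also shows that the bias is at most $\sigma_n/N$, which improves the bias bound of \cite[Theorem 4.5]{DDJ}.
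\end{rem}

\subsection{Path and excursion models: proof of Theorem~\ref{th:conc}}

Take the chain $(X_{0:t_n})_{n\ge0}$ on $S_n=E'_{t_n}$, with $\cG_0=1$ and $\cG_n=W_{t_{n-1},t_n}$. Its flow is the sequence $(\eta_n)$ of Section~\ref{sec:alg}. The populations at the times $t_n$, before resampling, form a particle approximation. Indeed, they are obtained by conditionally independent resampling and extension, and \eqref{eq:mean} is our requirement on the resampling scheme. The function $\cQ_{p,n}1$ is an average of a product of distinct $G_k$ with $k\le t_n$. So $q_{p,n}\le\rho_{t_n}$ and $\sigma_n\le(n+1)\rho_{t_n}^2$. Theorem~\ref{th:fk} gives the first assertion.

For the second, keep only the coordinates $x_{t_{n-1}:t_n}$ of each path. The potential $\cG_n$ and the law of the next excursion depend only on these coordinates. The projected particles are therefore a particle approximation for the chain $(X_{t_{n-1}:t_n})_{n\ge0}$, in the same filtration. An $(\ell+1)$-step transition of this chain is an $\ell$-step transition of the excursion chain followed by a Markov kernel. Hence it satisfies (U) with $\ell+1$ in place of $\ell$. Now apply Lemma~\ref{lem:mix} and Theorem~\ref{th:fk}. \qed

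\section{Analysis of the adaptive algorithm}\label{sec:adaptive}

\subsection{The first disagreement: proof of Theorem~\ref{th:coupling}(i)}

Fix $1\le s\le T$, let $n=n(s)$, and let $\mu^N_s$ be the empirical measure of the reference algorithm. On $\{\tau=s\}$ the two algorithms have the same earlier resampling times and the same particles. The adaptive one therefore compares $C^N_s=\cH^{(n)}_{t_n,s}(\mu^N_s)$ with $a_n$, and exactly one of $C^N_s$ and $C_s$ is at least $a_n$. By (L),
\[
L_s\,d_{\pi_s}(\mu^N_s,\eta^*_{t_n,s})\ge|C^N_s-C_s|\ge|C_s-a_n|\ge L_s\eps_T .
\]
The measures $\mu^N_s$ and $\eta^*_{t_n,s}$ are $\eta^N_{n+1}$ and $\eta_{n+1}$ for a deterministic schedule that begins with $t_0<\dots<t_n<s$. Since $n+1\le s\le T$, Theorem~\ref{th:conc} gives
\[
\P(\tau=s)\le6\exp\Bigl(-\frac{7N\eps_T^2}{8(T+1)\rho_T^2}\Bigr).
\]
Summing over $s$ proves \eqref{eq:tau}. \qed

\subsection{Random thresholds: proof of Theorem~\ref{th:coupling}(ii)}

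Whatever the thresholds, each $C_s$ belongs to the fixed countable set
\[
\bigl\{\cH^{(n)}_{p,k}(\eta^*_{p,k}):\ n\ge0,\ 0\le p<k\bigr\}.
\]
Almost surely no $A_n$ lies in this set, and then $\eps_T>0$ for every $T$.

For $m=0$ the populations are equal. For $m\ge1$, take $T=t_m$ and write the right side of \eqref{eq:tau} as $6Te^{-Nb}$, with $b>0$. Let $\kappa=1/\log(6T)<1$. Then
\[
\P(\tau\le T\mid A)\le\P(\tau\le T\mid A)^\kappa\le e^{1-\kappa Nb}.
\]
The populations agree up to index $m$ on $\{\tau>T\}$, so $\eps(m,A)=\sqrt{\kappa b}$ has the required property. \qed

\begin{rem}
Since $\P(\tau\le t_m\mid A)\to0$, limit laws for the reference populations pass to the adaptive ones. This is how \cite[Section 6]{DDJ} obtains functional central limit theorems. Ties must be excluded: for the entropy criterion with $C_1=a_0$ and $G_1(X_1)$ not almost surely constant, the classical central limit theorem gives $\P(\tau=1)\to1/2$.
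\end{rem}

\subsection{A bound that needs no coupling}

The following by-product allows ties. Consider the model of Section~\ref{sec:fk} with $\cM_s=M_s$ and $\cG_s=G_s$, where $G_0=1$. Let $\xi^i_s\in E_s$ be the endpoints of the adaptive particles at time $s$, before any resampling at that time. Let $\omega^i_s$ be their normalized weights accumulated up to time $s-1$; these are uniform at the start and just after a resampling.

\begin{prop}
Suppose the criterion is the squared coefficient of variation and $0\le a_n\le a$ for all $n$. Then Theorem~\ref{th:fk} holds for $\eta^N_s=\sum_i\omega^i_s\delta_{\xi^i_s}$, with $N$ replaced by $N/(1+a)$.
\end{prop}

\begin{proof}
The weights $\omega^i_p$ are $\cF_{p-1}$-measurable. Whether or not there was a resampling at time $p-1$, we have $\sum_i\omega^i_pK^i_p=\Phi_p(\eta^N_{p-1})$. Moreover $\sum_i(\omega^i_p)^2\le(1+a)/N$, because the weights are either uniform or have just failed to trigger a resampling.

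Give the $j$th term of $\mu_{p,i}$ in \eqref{eq:hybrid} the weight $\omega^j_p$ in place of $1/N$. By Lemma~\ref{lem:one}, $D_{p,i}$ now lies in an interval of length $c_{p,i}=\omega^i_pq_{p,n}\beta_{p,n}$, and both $|R|$ and $\sum c_{p,i}^2$ are at most $(1+a)\sigma_n/N$. Each $c_{p,i}$ is known before the corresponding draw, so Hoeffding's lemma gives $\E\exp(\pm\lambda\sum D_{p,i}-\lambda^2\sum c_{p,i}^2/8)\le1$. Thus \eqref{eq:laplace} holds with $N/(1+a)$ in place of $N$, and the rest of the proof is unchanged.
\end{proof}

This is an exponential counterpart of the time-uniform $L_p$ bounds of Whiteley, Lee and Heine \cite{WLH}, to whom this use of the effective sample size is due.

\subsection{Related work}\label{sec:related}

Following the functional $F_p$ from one generation to the next is the classical telescoping argument \cite[Chapter 7]{DM}, and Lemma~\ref{lem:one} is the usual expansion of a ratio, as in \cite[Lemma 4.4]{DDJ}. Interpolating one variable at a time goes back to Lindeberg \cite{Li}. Martingales indexed by generation and particle are familiar for the unnormalized particle measures \cite{DM,WLH}. Their increments contain the estimated normalizing constant, which is not bounded uniformly in time. Journel and Rousset \cite{JR} follow the normalized functional in continuous time, where particles jump one at a time by construction. They obtain a bound similar to \eqref{eq:laplace} by generator calculus. Our argument can be read as a discrete counterpart of theirs, with the measures $\mu_{p,i}$ supplying the missing intermediate steps. We have not found the decomposition \eqref{eq:dec}, with its pathwise bound on the remainder, in the literature.

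The earlier discrete-time proofs known to us take one of three routes.
\begin{itemize}
\item The proofs in \cite{DDJ,DR} expand each generation to second order and need a separate probabilistic estimate for the remainder. The method of \cite{DR} covers more general mean field models and gives Bernstein-type bounds, which we do not attempt.
\item The proof in \cite[Section 7.4.3]{DM} bounds all moments of each generation's contribution, adds them by Minkowski's inequality and converts moments to tails. Its constant is $(\sum_pq_{p,n}\beta_{p,n})^2$, up to a numerical factor.
\item Induction on time with a Hoeffding inequality for ratios, as in \cite{DGMO}, is short at a fixed horizon. Its constants grow with the horizon, so uniformity in time takes a second argument. See also \cite[Theorem 9.4.12]{CMR}, which has a weaker assumption and constants that are not explicit.
\end{itemize}
In the present proof, the single decomposition \eqref{eq:dec} gives the fixed-time bound, the time-uniform bound and the bound for every criterion satisfying (L).

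\end{document}
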